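# A short proof of the Ananova–Cont pathwise Itô formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ananova and Cont proved a pathwise Itô formula on a path-dependent Sobolev space. They also proved that, for Brownian paths, this space almost surely contains any given function in $W^{2+s,p}\cap W^{2,1}$. We give short, self-contained proofs of both theorems. The first follows from Taylor's formula, and the second from two Gaussian moment bounds and a truncation. No Hardy–Littlewood maximal functions, fractional Sobolev spaces or capacities are used. The argument also weakens the hypotheses: a Hessian in $L\log L$ suffices, and the partitions need not be balanced.

## 1. Setting and results

### Definitions

We use the definitions of [1]. Fix $T>0$ and $d\ge1$. Matrices carry the Frobenius norm.

For $a\neq b$ in $\mathbb R^d$, let $Q_{a,b}=\{z:(z-a)\cdot(b-z)\ge0\}$ be the closed ball with diameter $[a,b]$. Put
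$$
\ell_{a,b}(z)=c_d\big(|z-a|^{2-d}+|z-b|^{2-d}\big)\mathbf 1_{Q_{a,b}}(z),\qquad \ell_{a,a}=0,
$$
where $c_d$ is the constant for which $\int\ell_{a,b}=|b-a|^2$.

For a path $\omega:[0,T]\to\mathbb R^d$, a partition $\sigma=\{0=t_0<\dots<t_k=T\}$ with mesh $|\sigma|$, and a sequence of partitions $\pi=(\pi_n)_{n\ge1}$, put
$$
L^\sigma_\omega=\sum_i\ell_{\omega(t_i),\omega(t_{i+1})},\qquad 
\|h\|_{\omega,\pi}=\limsup_{n\to\infty}\int_{\mathbb R^d}|h|\,L^{\pi_n}_\omega .
$$

Call a continuous path $\omega$ *admissible* if its largest oscillation on an interval of $\pi_n$ tends to $0$, and if the quadratic variation
$$
[\omega](t)=\lim_{n\to\infty}\sum_{t_i\in\pi_n,\ t_{i+1}\le t}\big(\omega(t_{i+1})-\omega(t_i)\big)^{\otimes2}\tag{1}
$$
exists for every $t$ and is continuous in $t$.

For $\Phi\in C^2(\mathbb R^d)$, the pathwise integral $I_\Phi(t)=\int_0^t\nabla\Phi(\omega)\,\mathrm d^\pi\omega$ and the covariation $V_\Phi(t)=[\nabla\Phi(\omega),\omega]_\pi(t)$ are
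$$
I_\Phi(t)=\lim_n\sum_i\nabla\Phi(a_i)\cdot\delta_i,\qquad 
V_\Phi(t)=\lim_n\sum_i\big(\nabla\Phi(a_{i+1})-\nabla\Phi(a_i)\big)\cdot\delta_i .
$$
Here $a_i=\omega(t_i\wedge t)$ for $t_i\in\pi_n$, and $\delta_i=a_{i+1}-a_i$.

A function $F\in W^{2,1}(\mathbb R^d)$ is identified with its precise representative: $F(y)$ is the upper limit, as $r\downarrow0$, of the average of $F$ over the ball of radius $r$ about $y$. An *approximating sequence* for $F$ is a sequence $F_m\in C^2_b\cap W^{2,1}$ such that
$$
F_m(\omega(t))\to F(\omega(t))\ \text{ in }\mathbb R\text{ for all }t\in[0,T],\qquad 
\|\nabla^2F_m-\nabla^2F\|_{\omega,\pi}\to0 .
$$
The space $\mathcal W^2_{\omega,\pi}$ consists of those $F\in W^{2,1}$ that have an approximating sequence.

Under $\mathbb P_x$, let $B$ be Brownian motion started at $x$, with filtration $(\mathcal F_t)$. A set is *polar* if, from every starting point, $B$ almost surely avoids it at all positive times.

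### Results

**Theorem 1.** *Let $\omega$ be admissible and let $F\in\mathcal W^2_{\omega,\pi}$. For every approximating sequence and every $t\in[0,T]$, the limits*
$$
I_F(t)=\lim_m I_{F_m}(t),\qquad V_F(t)=\lim_m V_{F_m}(t)
$$
*exist and do not depend on the sequence. Moreover,*
$$
F(\omega(t))-F(\omega(0))=I_F(t)+\tfrac12V_F(t).
$$

**Theorem 2.** *Suppose that $|\pi_n|=O(\rho^n)$ for some $\rho\in(0,1)$. Let $F\in W^{2,1}(\mathbb R^d)$ satisfy*
$$
\int|\nabla^2F|\,\log^+|\nabla^2F|<\infty .
$$
*Then there are a polar set $N$ and a deterministic sequence $F_m\in C_b^2\cap W^{2,1}$ with the following property. For every $x\notin N$, $\mathbb P_x$-almost surely, $B$ is admissible and*
$$
\|\nabla^2F_m-\nabla^2F\|_{B,\pi}=d\int_0^T|\nabla^2F_m-\nabla^2F|(B_t)\,\mathrm dt\longrightarrow0,\tag{2}
$$
$$
\sup_{t\le T}|F_m(B_t)-F(B_t)|\longrightarrow0 .\tag{3}
$$
*In particular, $F\in\mathcal W^2_{B,\pi}$ $\mathbb P_x$-almost surely.*

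**Corollary 3.** *In the setting of Theorem 2, let $x\notin N$. Then $\mathbb P_x$-almost surely $\int_0^T|\nabla F(B_s)|^2\,\mathrm ds<\infty$ and, for all $t\le T$,*
$$
I_F(t)=\int_0^t\nabla F(B_s)\cdot\mathrm dB_s\quad\text{(Itô integral)},\qquad V_F(t)=\int_0^t\Delta F(B_s)\,\mathrm ds .
$$

### Previous work and what is new

Föllmer [4] proved the pathwise formula for $C^2$ functions. One-dimensional Sobolev versions, based on pathwise local time, appear in [3, 10]. For Brownian motion, probabilistic formulas with a covariation term are due to Föllmer, Protter and Shiryaev [6] and to Föllmer and Protter [5]. The probabilistic Itô formula for potentials goes back to Brosamler [2]; see also Meyer [9].

Theorem 1 is Theorem 5.1 of Ananova and Cont [1]. Their second main result, Theorem 5.2, gives $F\in\mathcal W^2_{B,\pi}$ almost surely, outside a polar set of starting points, under three hypotheses:

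* $F\in W^{2+s,p}\cap W^{2,1}$ for some $0<s<1$ and $1<p<\infty$;
* $\inf_n|\pi_n|/|\pi_{n+1}|>1$;
* the partitions are balanced, meaning that the ratio of the longest to the shortest interval of $\pi_n$ is bounded.

Theorem 2 contains that result. The first hypothesis gives $\nabla^2F\in L^p$, and $u\log^+u\le u^p/(p-1)$. The second gives geometric decay of the mesh. The third is not needed. In the same way, Corollary 3 and Theorem 1 contain [1, Proposition 5.3], without its extra assumption $F\in W^{1,2}_{\rm loc}$.

The main contribution here is the proof. The only earlier proofs I know are those of [1], which use:

* a pointwise Sobolev inequality;
* bounds for the Hardy–Littlewood maximal operator on $L^p$ and on $W^{s,p}$;
* an almost sure $L^q$ bound for squared Brownian increments;
* a convergence theorem for Riemann sums of functions satisfying an integral smoothness condition;
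* several theorems on Bessel capacities.

We use none of these. In [1], $\int h\,\ell_{a,b}$ is bounded through the values of a maximal function at $a$ and $b$, and extra smoothness is then used to control these point values. We keep the spatial average and compare $\int hL^\sigma_B$ directly with $d\int_0^Th(B_t)\,\mathrm dt$. The comparison needs only Gaussian integrals and the Markov property.

Several ideas are borrowed. The Taylor expansion is Föllmer's. The Cauchy-sequence step in Theorem 1, and the device of summing a fast subsequence into one integrable function, are as in [1]. The observation behind (5) below also underlies [1, Lemma 4.2]. The conditioning in Lemma 4(b) is a standard method for Riemann sums of Markov processes; see Ganychenko and Kulik [7], who trace it to Dynkin. Lemma 5 is classical. All these steps are proved below.

## 2. Proof of Theorem 1

Let $\Phi\in C^2$, fix $t$, and put $S_n=\sum_i\delta_i^\top\nabla^2\Phi(a_i)\,\delta_i$. By admissibility, $\max_i|\delta_i|\to0$ and $\sum_i|\delta_i|^2$ is bounded. By (1),
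$$
\sum_i\delta_i^\top A(t_i)\,\delta_i\to\int_0^t\langle A,\mathrm d[\omega]\rangle
$$
for matrix-valued step functions $A$. By uniform approximation the same holds for continuous $A$, so $S_n$ converges.

Since $\nabla^2\Phi$ is uniformly continuous on bounded sets, Taylor's formula shows that the sum defining $V_\Phi(t)$ is $S_n+o(1)$. Likewise, the sum defining $I_\Phi(t)$ is $\Phi(\omega(t))-\Phi(\omega(0))-\frac12S_n+o(1)$. This gives Föllmer's formula:
$$
V_\Phi(t)=\int_0^t\langle\nabla^2\Phi(\omega),\mathrm d[\omega]\rangle,\qquad 
I_\Phi(t)=\Phi(\omega(t))-\Phi(\omega(0))-\tfrac12V_\Phi(t).\tag{4}
$$

The function $\ell_{a_i,a_{i+1}}$ is nonnegative, has mass $|\delta_i|^2$, and is supported within distance $|\delta_i|$ of $a_i$. Hence, uniformly in $i$,
$$
|\nabla^2\Phi(a_i)|\,|\delta_i|^2=\int|\nabla^2\Phi|\,\ell_{a_i,a_{i+1}}+o(1)\,|\delta_i|^2 .
$$
Sum over the intervals of $\pi_n$ contained in $[0,t]$. There is at most one further nonzero term in $S_n$, and it tends to $0$. Therefore
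$$
|V_\Phi(t)|=\lim_n|S_n|\le\|\nabla^2\Phi\|_{\omega,\pi}.\tag{5}
$$

Apply (5) to $\Phi=F_m-F_k$. By the triangle inequality, $(V_{F_m}(t))_m$ is Cauchy. By (4), $I_{F_m}(t)$ converges too, and the limits satisfy the stated formula. Interlacing two approximating sequences gives a third, so the limits do not depend on the sequence. ∎

## 3. Two lemmas on Brownian motion

From now on, $C$ denotes constants depending only on $d$ and $T$. Let $p_t$ be the density of $B_t$ under $\mathbb P_0$, with $p_0$ the Dirac mass. For Borel $h\ge0$, put
$$
G=\int_0^\infty e^{-t}p_t\,\mathrm dt,\qquad Uh(x)=G*h(x)=\mathbb E_x\int_0^\infty e^{-t}h(B_t)\,\mathrm dt .
$$
The quantity to be controlled is
$$
R_\sigma(h)=\int hL^\sigma_B-d\int_0^Th(B_t)\,\mathrm dt .
$$

**Lemma 4.** *Let $\sigma$ be any partition, let $x\in\mathbb R^d$, and let $h\ge0$ be Borel.*

*(a) Each of the two integrals in $R_\sigma(h)$ has $\mathbb P_x$-expectation at most $C\,Uh(x)$. Thus $\mathbb E_x|R_\sigma(h)|\le C\,Uh(x)$ whenever $Uh(x)<\infty$.*

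*(b) If $h\le K$ for a constant $K$, then $\mathbb E_x|R_\sigma(h)|\le CK|\sigma|^{1/4}$.*

*Proof.* Write $\tau_i=t_{i+1}-t_i$ and $k_\tau(z)=\mathbb E_0\,\ell_{0,B_\tau}(z)$.

**(a)** We first show that
$$
k_\tau(z)\le C\int_0^{2\tau}p_s(z)\,\mathrm ds\qquad(z\ne0).\tag{6}
$$
Both sides have the form $\tau^{1-d/2}\psi(z/\sqrt\tau)$, so we may take $\tau=1$. If $z\in Q_{0,b}$ and $w=b-z$, then $z\cdot w\ge0$, so $p_1(b)\le e^{-|z|^2/2}p_1(w)$. Hence
$$
k_1(z)\le c_d\,e^{-|z|^2/2}\int\big(|z|^{2-d}+|w|^{2-d}\big)p_1(w)\,\mathrm dw
\le C\Big(|z|^{2-d}\mathbf 1_{|z|\le1}+e^{-|z|^2/3}\Big).
$$
Now (6) follows from
$$
|z|^{2-d}\le C\int_{|z|^2}^{2|z|^2}p_s(z)\,\mathrm ds,\qquad e^{-|z|^2/3}\le C\int_{3/2}^2p_s(z)\,\mathrm ds .
$$

Note that $p_u\le2^{d/2}p_v$ whenever $0<u\le v\le2u$. By independence of increments and (6),
$$
\begin{aligned}
\mathbb E_xL_B^\sigma(x+\cdot)=\sum_ip_{t_i}*k_{\tau_i}
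&\le C\sum_i\int_0^{2\tau_i}p_{t_i+s}\,\mathrm ds\\
&\le C\sum_i\int_0^{2\tau_i}p_{2t_i+s}\,\mathrm ds
=C\int_0^{2T}p_s\,\mathrm ds\le CG .
\end{aligned}
$$
Thus $\mathbb E_x\int hL^\sigma_B\le C\,Uh(x)$. Also $\mathbb E_x\int_0^Th(B_t)\,\mathrm dt\le e^T\,Uh(x)$.

**(b)** We may take $K=1$. Write $R_\sigma(h)=\sum_iD_i$, where
$$
D_i=\int h\,\ell_{B_{t_i},B_{t_{i+1}}}-d\int_{t_i}^{t_{i+1}}h(B_t)\,\mathrm dt .
$$
Since $|D_i|\le|B_{t_{i+1}}-B_{t_i}|^2+d\,\tau_i$, we have $\mathbb E_xD_i^2\le C\tau_i^2$.

By the mass and support of $\ell_{0,b}$, the kernel $q_\tau=k_\tau-d\int_0^\tau p_s\,\mathrm ds$ satisfies
$$
\int q_\tau=\mathbb E_0|B_\tau|^2-d\,\tau=0,\qquad 
\int|z|\,|q_\tau(z)|\,\mathrm dz\le\mathbb E_0|B_\tau|^3+d\int_0^\tau\mathbb E_0|B_s|\,\mathrm ds\le C\tau^{3/2}.
$$

Let $i\le j$, and let $r$ be the distance between $[t_i,t_{i+1}]$ and $[t_j,t_{j+1}]$. If $r>0$, the Markov property and $\int q_{\tau_j}=0$ give, with $y=B_{t_{i+1}}$,
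$$
\mathbb E_x[D_j\mid\mathcal F_{t_{i+1}}]=\int\big(p_r*h(y+z)-p_r*h(y)\big)\,q_{\tau_j}(z)\,\mathrm dz .
$$
The Lipschitz constant of $p_r*h$ is at most $\|\nabla p_r\|_{L^1}\le Cr^{-1/2}$. So the right side is at most $C\tau_j(|\sigma|/r)^{1/2}$ in absolute value.

Now $D_i$ is $\mathcal F_{t_{i+1}}$-measurable. Using the last bound when $r>|\sigma|$, and Cauchy–Schwarz otherwise, we obtain
$$
|\mathbb E_xD_iD_j|\le C\tau_i\tau_j\,\frac{|\sigma|^{1/2}}{\max(r,|\sigma|)^{1/2}} .
$$
Any $s\in[t_i,t_{i+1}]$ and $t\in[t_j,t_{j+1}]$ satisfy $|t-s|\le3\max(r,|\sigma|)$. Summing over $i$ and $j$ therefore gives
$$
\mathbb E_xR_\sigma(h)^2\le C|\sigma|^{1/2}\int_0^T\!\!\int_0^T\frac{\mathrm ds\,\mathrm dt}{|t-s|^{1/2}}\le C|\sigma|^{1/2},
$$
which proves (b). ∎

**Lemma 5.** *Let $H\ge0$ be Borel and integrable, and let $N=\{UH=\infty\}$. For $x\notin N$, we have $\sup_{t\ge0}e^{-t}UH(B_t)<\infty$ $\mathbb P_x$-almost surely. Moreover, $N$ is polar.*

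*Proof.* If $H$ is bounded, then $UH$ is continuous because $G\in L^1$. In that case
$$
e^{-t}UH(B_t)=\mathbb E_x\Big[\int_t^\infty e^{-s}H(B_s)\,\mathrm ds\,\Big|\,\mathcal F_t\Big]
$$
is a continuous nonnegative supermartingale. Doob's inequality gives
$$
\mathbb P_x\Big(\sup_{t\ge0}e^{-t}UH(B_t)>\lambda\Big)\le UH(x)/\lambda .
$$
For general $H$, apply this to $H\wedge k$ and let $k\uparrow\infty$. This proves the first claim.

Since $\int UH=\int H<\infty$, the set $N$ is Lebesgue-null. So for any starting point and any $\varepsilon>0$, we have $B_\varepsilon\notin N$ almost surely. By the Markov property and the first claim, $B$ almost surely avoids $N$ on $[\varepsilon,\infty)$. Let $\varepsilon\downarrow0$. ∎

## 4. Proof of Theorem 2

Choose mollifications $F_m$ of $F$ with $\|F_m-F\|_{W^{2,1}}\le4^{-m}$. They belong to $C_b^2\cap W^{2,1}$. Fix finite Borel versions of $\nabla F$ and $\nabla^2F$, and put
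$$
f=|\nabla^2F|,\qquad h_m=|\nabla^2F_m-\nabla^2F|,\qquad 
H=f\log^+f+\sum_{m\ge1}2^m\big(|F_m-F|+h_m\big).
$$
Then $H\in L^1$, so $N=\{UH=\infty\}$ is polar by Lemma 5. Fix $x\notin N$.

**Proof of (2).** Let $\theta=\rho^{-1/8}>1$, so that $|\pi_n|^{1/4}=O(\theta^{-2n})$. Fix $m$, put $K_n=\|\nabla^2F_m\|_\infty+\theta^n$, and split
$$
h_m=(h_m\wedge K_n)+(h_m-K_n)^+ .
$$
At most $\log^+f/\log\theta$ integers $n\ge1$ satisfy $\theta^n<f$. Hence
$$
\sum_{n\ge1}(h_m-K_n)^+\le\sum_{n\ge1}(f-\theta^n)^+\le\frac{f\log^+f}{\log\theta}\le\frac H{\log\theta}.
$$
Apply Lemma 4(b) to the first part of $h_m$ and Lemma 4(a) to the second:
$$
\mathbb E_x\sum_{n\ge1}|R_{\pi_n}(h_m)|\le C\sum_{n\ge1}K_n|\pi_n|^{1/4}+\frac{C\,UH(x)}{\log\theta}<\infty .
$$
So, almost surely, $R_{\pi_n}(h_m)\to0$ as $n\to\infty$ for every $m$. It follows that
$$
\|h_m\|_{B,\pi}=d\int_0^Th_m(B_t)\,\mathrm dt\le2^{-m}\,d\int_0^TH(B_t)\,\mathrm dt .
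$$
The last integral has expectation at most $e^TUH(x)$, so it is almost surely finite. This proves (2).

**Proof of (3).** Let $\varphi=F_m-F\in W^{2,1}$. The Fourier transform of $G$ is $(1+|\xi|^2/2)^{-1}$, so $\varphi=G*(\varphi-\frac12\Delta\varphi)$ almost everywhere. Thus $|\varphi|\le C2^{-m}UH$ almost everywhere.

Let $0<r\le1$. The uniform probability density on the ball of radius $r$ about $0$ is at most $Cp_{r^2}$, and
$$
p_{r^2}*G=e^{r^2}\int_{r^2}^\infty e^{-t}p_t\,\mathrm dt\le eG .
$$
So the average of $|\varphi|$ over the ball of radius $r$ about any point $y$ is at most $C2^{-m}UH(y)$. Let $r\downarrow0$. Since $F_m$ is continuous and $F$ is the precise representative,
$$
|F_m(y)-F(y)|\le C2^{-m}UH(y)\qquad\text{for every }y\in\mathbb R^d .
$$
By Lemma 5, $\sup_{t\le T}UH(B_t)<\infty$ almost surely. This proves (3).

**Admissibility.** This is the classical argument. For $\omega=B$ and fixed $t$, the sum in (1) has mean tending to $t\,\mathrm{Id}$. Its entries have variances at most $C|\pi_n|$, which are summable. So the sum converges almost surely to $t\,\mathrm{Id}$, simultaneously for all $t\in[0,T]$ with $t/T$ rational. As a quadratic form it is increasing in $t$, so the convergence extends to all $t$. The oscillation condition follows from the uniform continuity of $B$ on $[0,T]$. ∎

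## 5. Proof of Corollary 3

We use Itô's formula for $C^2$ functions and one standard fact [8, Chapter 17]. For continuous local martingales $M^k$ starting at $0$,
$$
\sup_{t\le T}|M^k_t|\to0\ \text{ in probability}\quad\Longleftrightarrow\quad\langle M^k\rangle_T\to0\ \text{ in probability}.\tag{7}
$$

Since $[B](t)=t\,\mathrm{Id}$, formula (4) gives $V_{F_m}(t)=\int_0^t\Delta F_m(B_s)\,\mathrm ds$. By (2), this converges almost surely, uniformly in $t$, to $\int_0^t\Delta F(B_s)\,\mathrm ds$. This identifies $V_F$. By (3) and (4), we also have $I_{F_m}\to I_F$ uniformly, almost surely.

Comparing (4) with Itô's formula shows that $I_{F_m}$ is the Itô integral of $\nabla F_m(B)$. By (7), applied to differences, $(\nabla F_m(B))_m$ is Cauchy in probability in $L^2([0,T];\mathbb R^d)$. It therefore converges in probability in that space.

The limit is $\nabla F(B)$. Indeed, $\sum_m\|\nabla F_m-\nabla F\|_{L^1}<\infty$, so $\nabla F_m\to\nabla F$ outside a Lebesgue-null set, and $B$ almost surely spends zero time in that set. Hence $\nabla F(B)\in L^2([0,T];\mathbb R^d)$ almost surely, and its Itô integral is defined. By (7) again, $I_{F_m}$ converges to this Itô integral uniformly in probability. The Itô integral therefore equals $I_F$. ∎
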